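\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=24mm]{geometry}
\newcommand{\e}{\epsilon}
\renewcommand{\O}{\Omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Li}{\mathrm{L}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Ma}{\mathrm{M}}
\newcommand{\fpr}{\mathrm{fpr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Regular tuples of irreducible subgroups]{A shorter route to the regular tuples of irreducible subgroups of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

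\begin{abstract}
Burness and Wang have classified the non-regular tuples of maximal subgroups in Aschbacher's collection $\cS$ of a finite almost simple classical group. We give a shorter proof of all but a finite part of their theorem, with no new machine computation. It covers every pair in every group, and every tuple outside six small socles. For non-conjugate triples and quadruples in those six cases we have no new argument, and the classification still rests on the {\sc Magma} calculations of Burness and Wang.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\tau=(H_1,\ldots,H_t)$, with $t\ge2$, be a tuple of core-free subgroups. As in \cite{AB}, we call $\tau$ \emph{regular} if suitable conjugates of the $H_i$ intersect trivially. Any tuple with a regular subtuple is regular. We call $\tau$ \emph{conjugate} if its components are pairwise conjugate. In that case regularity means that the base size $b(G,H_1)$ is at most $t$.

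Throughout, $G$ is an almost simple classical group over $\mathbb{F}_q$, where $q=p^f$. Its socle $G_0$ is $\Li_n(q)$ ($n\ge2$), $\Un_n(q)$ ($n\ge3$), $\PSp_n(q)$ ($n\ge4$) or $\PO_n^\e(q)$ ($n\ge7$), with natural module $V$. We write $\cS$ for the maximal subgroups in Aschbacher's collection of irreducible almost simple subgroups (see Section \ref{ss:S}).

The probabilistic study of base sizes began with Liebeck and Shalev \cite{LSh}. Burness \cite{B07} proved that $b(G,H)\le4$ for $H\in\cS$ unless $G=\Un_6(2).2$, and the exact values were found by Burness, Guralnick and Saxl \cite{BGS}. For arbitrary tuples in $\cS$, Anagnostopoulou-Merkouri \cite{A} showed that five components always suffice. The full answer is the main theorem of \cite{BW}. Tables A and B, which appear in Section \ref{s:tables}, are condensed forms of the lists given there.

\begin{theorem}[Burness and Wang]\label{t:main}
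Let $\tau$ be a $t$-tuple of subgroups in $\cS$.
\begin{itemize}
\item[(i)] If $t\ge5$, then $\tau$ is regular.
\item[(ii)] If $t=4$, then $\tau$ is regular unless $G=\Un_6(2).2$ and every component is $\Un_4(3).2^2$, in which case it is non-regular.
\item[(iii)] The non-regular triples are those in Table A.
\item[(iv)] The non-regular pairs are those in Table B.
\end{itemize}
\end{theorem}

\begin{corol}\label{c:main}
Every pair in $\cS$ is regular when $n\ge15$.
\end{corol}

\begin{remk}\label{r:short}
Our proof falls short of Theorem \ref{t:main} in one place. Put
\[
\cM=\{\Un_3(5),\ \Un_4(3),\ \Un_6(2),\ \O_7(3),\ \O_8^+(2),\ \PO_8^+(3)\}.
\]
We do \emph{not} reprove (ii) and (iii) for non-conjugate tuples with $G_0\in\cM$. That finite problem is settled by machine in \cite[Section 4]{BW}, and we have not repeated the calculation. For $t\ge5$ and $G_0\in\cM$ we quote \cite{A}. Everything else is proved below, and no lemma of \cite{BW} is used.
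\end{remk}

In Section \ref{ss:prob} we attach a number $\|H\|$ to each $H\in\cS$, so that $(H,K)$ is regular whenever $\|H\|\,\|K\|<1$. Most of the work goes into the next result, which gives Corollary \ref{c:main} at once. Here $H_0$ is the socle of $H\cap G_0$.

\begin{theorem}\label{t:norm}
If $H\in\cS$, then $\|H\|<1$, except possibly in the following cases.
\begin{itemize}
\item[(i)] $(H_0,n)=(G_2(q)',6)$, $(G_2(q),7)$ or $({}^2B_2(q),4)$.
\item[(ii)] $G_0\in\cM$, or $G_0$ is one of $\Li_2(11)$, $\Li_2(19)$, $\Li_3(4)$, $\Un_3(3)$, $\PSp_4(5)$, $\Un_5(2)$, $\Sp_8(2)$, $\O_8^-(2)$, $\O_9(3)$, $\O_{10}^-(2)$, $\PSp_{12}(3)$.
\item[(iii)] $(G_0,H_0)$ is one of $(\PSp_4(7),A_7)$, $(\Un_4(5),\Un_4(2))$, $(\O_{12}^-(2),A_{13})$, $(\Sp_{12}(2),A_{14})$, $(\O_{14}^+(2),A_{16})$, or $(G,H_0)=(\PO_8^+(5).S_3,\O_8^+(2))$.
\end{itemize}
\end{theorem}

\begin{remk}
The corresponding step in \cite{BW} treats each $n\le14$ in turn, extracts estimates from inside the proofs in \cite{BGS}, and uses {\sc Magma} for dozens of groups. We sort the subgroups by type instead and use nothing from the proofs in \cite{BGS}. The main theorem of \cite{BGS}, which is itself partly computational, is needed only for conjugate tuples in the exceptional cases of Theorem \ref{t:norm}.

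The individual ideas are not ours. The Cauchy--Schwarz step is a variant of the averaging lemma in \cite{BW}. Counting subgroups of prime order rather than elements is familiar from work on regular orbits (see \cite{Lee}); here it leaves enough room for uniform class size bounds. The generation argument in Lemma \ref{l:alpha} comes from \cite{GS}, the pairing of weights in Lemma \ref{l:lie} is used in \cite{GL}, and the separate treatment of permutation modules follows \cite{BGS}. In high dimension we rely on the recent order bound in \cite{BW2}.
\end{remk}

\noindent\textbf{Notation.} We write $i_r(X)$ for the number of elements of order $r$ in a set $X$, and $J_i$ for a unipotent Jordan block of size $i$. Class names, class sizes and characters of small groups come from \cite{Atlas}. Involution types $a_i,b_i,c_i$ are as in \cite[Chapter 3]{BG}. All numerical sums were evaluated by hand.

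\medskip
\noindent\textbf{Organisation.} Section \ref{s:prel} collects the tools. Theorem \ref{t:norm} is proved in Section \ref{s:norm}, and its exceptions are dealt with in Section \ref{s:main}.

\section{Preliminaries}\label{s:prel}

\subsection{Classical groups and the collection $\cS$}\label{ss:S}

We keep the conventions of \cite{BGS,BW}. Thus we omit $A_5<\Li_2(9)$, $A_7<\Li_4(2)$, and the subgroups of $\PO_8^+(q)$ with socle $\O_7(q)$, $\Sp_6(q)$ or $\PO_8^-(q^{1/2})$. The members of $\cS$ and their conjugacy classes are listed in \cite[Chapter 8]{BHR} for $n\le12$, and in \cite{Sch} for $n=14$.

Let $\cA\subseteq\cS$ consist of the subgroups with $H_0=A_m$ and $V$ the fully deleted permutation module, where $n\ge7$. When $H_0$ is classical, $W$ denotes its natural module.

\begin{thm}[{\cite[Theorem 1]{BW2}}]\label{t:order}
Suppose $n\ge13$, $H\in\cS\setminus\cA$ and $|H|\ge q^n$. Then one of the following holds.
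\begin{itemize}
\item[(i)] $H_0$ is $\mathrm{HS}$ $(n=20)$, $\mathrm{McL}$ or $\mathrm{Co}_3$ $(n=22)$, $\mathrm{Co}_2$ $(n=22,23)$, $\mathrm{Co}_1$ $(n=24)$, $\mathrm{Ru}$ $(n=28)$, or $\mathrm{Fi}_{22}<\Un_{27}(2)$.
\item[(ii)] $H_0<G_0$ is $\PSp_6(3)<\Un_{13}(2),\Un_{13}(5),\Un_{14}(5)$, or one of $G_2(3)<\O_{14}^-(2)$, $A_{11}<\Un_{16}(2)$, $A_{12}<\Li_{16}(3)$, $\Un_4(3)<\O_{20}^+(2)$, $\Un_6(2)<\O_{21}(3)$, $\PSp_4(7)<\Li_{24}(2)$, $\O_7(3)<\Un_{27}(2)$, $\PSp_8(3)<\Un_{40}(2)$.
\item[(iii)] $G_0=\Li_n^\e(q)$, and $V$ is $\Lambda^2W$, $S^2W$ or $\Lambda^3W$ $(m=7,8)$ for $\Li_m^\e(q)$, a twisted tensor square for $\Li_m(q^2)$, a spin module for $D_5$ or $D_7$, or a minimal module for $E_6$.
\item[(iv)] $G_0$ is symplectic or orthogonal, and $V$ is one of the following: the nontrivial composition factor of an adjoint module, or of $\Lambda^2W$ for $\PSp_m(q)$; a twisted tensor square for $\PSp_m(q^2)$; the module of highest weight $\lambda_3$ for $A_5$ or $C_3$; a spin module for $B_4,C_4,D_6,B_6,C_6$; a minimal module for $F_4$ or $E_7$.
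\end{itemize}
In {\rm(iii)} and {\rm(iv)}, $H_0$ has Lie type in characteristic $p$.
\end{thm}

Call $x\in G$ \emph{linear} if $x\in\mathrm{PGL}(V)$. For such $x$, let $\nu(x)$ be the codimension of a largest eigenspace of a lift of $x$, over the algebraic closure.

\begin{thm}[{\cite[Theorem 7.1]{GS}}]\label{t:gs}
Suppose $n\ge6$ and $H\in\cS\setminus\cA$. Then $\nu(x)\ge3$ for all nontrivial linear $x\in H$, unless one of the following holds:
\begin{itemize}
\item $G_0=\Li_6^\e(q)$ and $H_0=\Li_3^\e(q)$, $\Un_4(3)$, $\Li_3(4)$, $A_6$, $A_7$, $\Ma_{12}$ or $\Ma_{22}$;
\item $G_0=\PSp_6(q)$ and $H_0=G_2(q)$, $\mathrm{J}_2$ or $\Un_3(3)$;
\item $(H_0,n)=(\Un_3(3),7)$, $(G_2(q),7)$, $(\Sp_6(2),7)$, $({}^3D_4(q^{1/3}),8)$, $(\O_8^+(2),8)$, $(\Un_5(2),10)$.
\end{itemize}
\end{thm}

For $x\in H$ of prime order, let $\alpha(x)$ be the least number of $H_0$-conjugates of $x$ that generate $\langle H_0,x\rangle$.

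\begin{lem}\label{l:alpha}
If $x$ is linear, then $\nu(x)\ge n/\alpha(x)$. If $\alpha(x)=2<n$, then the minimal polynomial of $x$ is not quadratic. Moreover:
\begin{itemize}
\item[(i)] $\alpha(x)\le4$ if $H_0$ is $\Li_2(11)$, $\Li_3(4)$, $\Un_3(3)$ or a sporadic group other than a Fischer group, and $\alpha(x)\le5$ if $H_0=\Un_5(2)$.
\item[(ii)] $\alpha(x)=2$ if $x$ has odd order and $H_0$ is $\Ma_{11}$, $\Ma_{12}$, $\Ma_{24}$, $\mathrm{J}_2$, $\mathrm{J}_3$ or $\mathrm{Co}_1$, except for the class {\rm 3A} of $\mathrm{J}_2$ and $\mathrm{Co}_1$.
\end{itemize}
\end{lem}

\begin{proof}
Generating conjugates have no common eigenvector. Two quadratic operators act irreducibly only in dimension at most $2$. For (i) see \cite[Sections 3, 4]{GS} and \cite[Theorem 2]{RZ}, and for (ii) see \cite[Theorem 3.1]{DPZ}.
\end{proof}

\subsection{Conjugacy classes}

Put $k(x)=|x^{G_0}|$ and $d=|\mathrm{Inndiag}(G_0):G_0|$. Let $\bar G$ be the ambient algebraic group, and write $\dim x=\dim x^{\bar G}$ for linear $x$.

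For $x$ of odd prime order, let $m_i$ be the eigenvalue multiplicities and $l$ the multiplicity of $1$. If $x$ is unipotent, let $m_i$ instead be the parts of the conjugate of its Jordan type, and $l$ the number of odd blocks. The centralisers of $x$ in $\mathrm{GL}_n$, $\Sp_n$ and $\mathrm{O}_n$ then have dimensions
\begin{equation}\label{e:dim}
\textstyle\sum m_i^2,\qquad \frac12\left(\sum m_i^2+l\right),\qquad \frac12\left(\sum m_i^2-l\right).
\end{equation}
Define exponents as follows:
\[
\begin{array}{lll}\hline
G_0 & e(s) & e(\infty)\\ \hline
\Li_n^\e(q) & 2s(n-s) & (n^2-n-4)/2\ (n\text{ even}),\quad (n^2-3)/2\ (n\text{ odd})\\
\PSp_n(q) & s(n-s) & n(n+1)/4\\
\PO_n^\e(q) & s(n-s-1) & n(n-1)/4\\ \hline
\end{array}
\]
For orthogonal groups with $n\ge11$ we set $e(3)=3(n-3)$ instead.

\begin{lem}\label{l:class}
Let $n\ge6$ and let $x\in G$ have prime order $r$.
\begin{itemize}
\item[(i)] If $x$ is linear and $\nu(x)\ge s$, where $s\le n/2$, then $k(x)>q^{e(s)}/12$.
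\item[(ii)] If $x$ is not linear, then $k(x)>q^{e(\infty)}/12$. A field or graph-field automorphism has $k(x)>q^{(1-1/r)\dim\bar G}/2d$.
\item[(iii)] Let $x$ be linear with $r$ odd. If $r\nmid pd$, then $k(x)>q^{\dim x}/4$. In any case $k(x)>q^{\dim x}/20$ if $n\le12$, or if $n\le16$ and $G_0$ is symplectic or orthogonal.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from \cite[Corollaries 3.38, 3.49 and Lemma 3.48]{FPR2}, with two remarks. In an orthogonal group an element with $\nu(x)=3$ is an involution with $k(x)>q^{3(n-3)}/4$, and $e(4)\ge3(n-3)$ for $n\ge11$. For odd $n$, no graph automorphism of $\Li_n^\e(q)$ has a centraliser of type $\Sp_n$.

Part (iii) is read from the centraliser orders in \cite[Chapter 3]{BG}. A factor $\mathrm{GU}_a(q^i)$ exceeds $q^{ia^2}$ by a factor of at most $1+q^{-i}$. A semisimple centraliser has at most $q^i+1$ such factors, and at most $q^i/2$ when $G_0$ is symplectic or orthogonal. This gives the constant $4$. In the remaining cases there is a further loss from the component group and from splitting in $G_0$, and in the stated range the total loss is less than $20$.
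\end{proof}

We need one further observation when $\bar G=D_4$. Every class of linear elements of prime order with $\dim x<15$ has $\nu\le2$ on one of the three $8$-dimensional modules. So if $H_0=\Li_3^\pm(q)$ or ${}^2B_2(8)$, then Theorem \ref{t:gs} and triality give
\begin{equation}\label{e:tri}
\dim x\ge15,\ 16,\ 18\quad\text{for linear $x\in H$ of order $2$, odd order $p$, and odd order $r\ne p$,}
\end{equation}
respectively.

\subsection{Probabilistic methods}\label{ss:prob}

Let $R(\tau)$ be the expected number of subgroups of prime order that fix a random point of $\prod_jG/H_j$. If $R(\tau)<1$, then $\tau$ is regular. Writing $\fpr$ for the proportion of fixed points, we have
\begin{equation}\label{e:R}
R(\tau)=\sum_{x}\frac{1}{|x|-1}\prod_{j\le t}\fpr(x,G/H_j)=\sum_{P}\ \prod_{j<t}\fpr(P,G/H_j).
\end{equation}
Here $x$ runs over the elements of prime order in $G$, and $P$ over the subgroups of prime order in $H_t$. Define $\|H\|=R(H,H)^{1/2}$. For $X\subseteq H$, put
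\[
\Sigma(X)=\sum_{r\text{ prime}}\frac{i_r(X)^2}{r-1}\le|X|^2.
\]

\begin{lem}\label{l:norm}
Let $H,K\in\cS$.
\begin{itemize}
\item[(i)] $R(H,K)\le\|H\|\,\|K\|$.
\item[(ii)] Partition the elements of prime order in $H$ into sets $X_i$, no two of which meet the same $G_0$-class. If $k(x)\ge b_i$ on $X_i$, then $\|H\|^2\le\sum_i\Sigma(X_i)/b_i$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality for the first sum in \eqref{e:R}. Since $G_0$ is transitive on $G/H$, we have
\[
\|H\|^2=\sum_C\frac{|C\cap H|^2}{(r_C-1)|C|},
\]
where $C$ runs over the $G_0$-classes of elements of prime order $r_C$. This gives (ii).
\end{proof}

\section{Proof of Theorem \ref{t:norm}}\label{s:norm}

We assume that $(G,H)$ is not one of the stated exceptions.

\begin{lem}\label{l:A}
Theorem \ref{t:norm} holds if $H\in\cA$.
\end{lem}

\begin{proof}
Let $H_0=A_m$, so $q=p$. By maximality we may assume that $m\ge17$ and $m\ne19$ if $p=2$, that $m\ge12$ if $p=3$, and that $m\ge10$ otherwise. Put $N=n$ if $G_0$ is orthogonal and $N=n+1$ if it is symplectic.

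There are $a=m!/(h!\,r^h(m-rh)!)$ permutations $x$ of cycle type $r^h$. We claim that $x$ satisfies
\begin{equation}\label{e:A}
k(x)\ge q^{\delta}/c,\qquad
\delta=\begin{cases}h(N-h)&r=2,\\ h(r-1)\left(N-\frac{rh+1}{2}\right)&r>2,\end{cases}
\end{equation}
with $c$ as below, unless $r=p=2$ and $2h=m$.

Suppose $r$ is odd. If $r\neq p$, each nontrivial $r$th root of unity has multiplicity $h$. If $r=p$, the Jordan form is $J_p^hJ_1^{n-ph}$ when $rh<m$, and $J_p^{h-1}J_{p-2}$ or $J_p^{h-2}J_{p-1}^2$ when $rh=m$. So \eqref{e:dim} gives $\dim x\ge\delta$, and the centraliser orders allow $c=9$.

Suppose $r=2<p$. The $(-1)$-eigenspace has dimension $h$, and we may take $c=2.1$, $3$, $5$ for $h=1$, $h=2$, $h\ge3$. The last value includes a factor $2$ that covers $2h=n$ and any fusion of the types $2^h$ and $2^{n-h}$. No other cycle types fuse.

Suppose $r=p=2$. If $2h<m$, then $x$ has type $b_h$ or $c_h$ and we may take $c=1.03$. If $2h=m$, then $x$ has type $a_s$ with $s\ge n/2-1$, and these elements contribute less than $0.002$ to $\|H\|^2$ by Lemma \ref{l:class}(i).

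The type $r^h$ therefore contributes at most $ca^2/((r-1)q^\delta)$. Raising both $m$ and $N$ by $1$ does not increase this quantity, because
\[
(m+1)/(m+1-u)\le q^{u/4}\qquad(0\le u\le m).
\]
By convexity it is enough to check this at $u=m$. So each term may be evaluated at $m=\max(m_0,rh)$, where $m_0$ is given below. The first row covers $m=17,18$, and the last covers all $q\ge5$.
\[
\begin{array}{cccll}\hline
q&m_0&m-N& a^2/q^\delta\text{ for }r=2\text{ and }h=1,2,3,4 & \|H\|^2\\ \hline
2&17&1& 0.565,\ 0.190,\ 0.063,\ 0.024 & <0.92\\
2&20&2& 0.276,\ 0.050,\ 0.010,\ 0.003 & <0.37\\
3&12&2& 0.222,\ 0.052,\ 0.019,\ 0.010 & <0.84\\
5&10&2& 0.026,\ 0.002,\ 0.001,\ 0.001 & <0.08\\ \hline
\end{array}
\]
In each row the terms with $r$ odd total less than $0.05$. The terms with $rh>m_0$ decay faster than exponentially and total less than $10^{-3}$.
\end{proof}

From now on $H\notin\cA$. By Lemmas \ref{l:class} and \ref{l:norm}, if $\nu(x)\ge s$ for all nontrivial linear $x\in H$, then $\|H\|<1$ provided that
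\begin{equation}\label{e:test}
12\,\Sigma(H)\le q^{\min(e(s),\,e(\infty))}.
\end{equation}

\begin{lem}\label{l:small}
Theorem \ref{t:norm} holds if $n\ge13$ and $|H|<q^n$.
\end{lem}

\begin{proof}
Take $s=3$, by Theorem \ref{t:gs}. Then \eqref{e:test} holds because $12q^{2n}<q^{3(n-3)}$.
\end{proof}

\begin{lem}\label{l:lie}
Theorem \ref{t:norm} holds if $H_0$ has Lie type in characteristic $p$.
\end{lem}

\begin{proof}
Let $\bar H\le\bar G$ be the corresponding connected group, which has several simple factors when $V$ is a twisted tensor product. Let $D$ be its dimension and $B$ the dimension of a Borel subgroup. By \cite[Proposition 1.3]{LLS}, $\mathrm{Aut}(H_0)$ has fewer than $3q^B$ involutions. Also $H$ has at most $fq^D$ elements of odd order. The latter bound must be multiplied by $3$ when triality is present, and by $3/2$ for $\Li_2(q^3)$.

By Lemma \ref{l:small}, only Theorem \ref{t:order}(iii),(iv) and the tables in \cite{BHR} need be considered.

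\smallskip\noindent\emph{Step 1. The groups $\Li_2(q)$ and $\Li_2(q^2)$.} If $n\ge6$, then \eqref{e:test} holds with $s=3$. Otherwise $G_0=\PSp_4(q)$ and $q\ge7$. A linear element of order at most $3$ has $k(x)>q^6/4$, and every element of larger prime order has $k(x)>q^8/4$. Field automorphisms of order at most $3$ contribute less than $8/q^2$. Hence $\|H\|^2\le(16+f^2)/q^2<1$.

\smallskip\noindent\emph{Step 2. The general case.} Suppose that $k(x)>q^{2B+9}/12$ for involutions, and $k(x)>q^{2D+3}/12$ for elements of odd prime order. Then
\[
\|H\|^2\le108q^{-9}+6f^2q^{-3}<1.
\]
By Theorem \ref{t:gs}, both conditions hold if $e(3)\ge2D+3$. The extra factor for the $28$-dimensional modules of $D_4$ is harmless, as $e(3)=75$ there. This inequality fails only for the groups in Steps 3 and 4 and for the following ten modules:
\[
\begin{array}{l|cccccccccc}
\bar H&A_5&D_5&E_6&C_2^2&C_3&A_5&F_4&C_4&D_6&E_7\\
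n&15&16&27&16&14\ (\lambda_3)&20&25,26&26,27&32&56\\
s&4&4&6&4&5&6&6&6&8&12
\end{array}
\]
In these ten cases $e(3)\ge2B+9$ and $e(\infty)\ge e(s)\ge2D+3$. So it suffices to show that $\nu(x)\ge s$ for linear $x$ of odd prime order.

For each long root $\beta$, there are exactly $s$ weights $\mu$ of $V$ with $\langle\mu,\beta^\vee\rangle=1$. If $x$ is semisimple of odd order, then $\beta(x)\ne1$ for some long $\beta$. Each eigenspace then misses one of $\mu$ and $\mu-\beta$ for every such $\mu$. If $x$ is unipotent, the closure of its class contains a long root element $u$, and $u-1$ has rank $s$. Either way $\nu(x)\ge s$.

\smallskip\noindent\emph{Step 3. Six closer cases.} For each row of Table \ref{tab:lie}, let $X$ be the indicated set of linear elements of odd prime order. In every case $|X|\le2q^B$.

\begin{table}[ht]
\[
\begin{array}{lllllll}\hline
H_0&n&X&\text{unipotent}&\text{semisimple}&e_1&e_2\\ \hline
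\Li_3^\e(q),\ p>2&6&\emptyset&J_3J_2J_1&(3,2,1)&16&22\\
\Li_2(q^3),\ p>2&8&\emptyset&J_3^2J_1^2&(2,4,2)&18&22\\
\PSp_4(q),\ p>2&10&\emptyset&J_3J_2^2J_1^3&(3,4,3)&20&24\\
\Li_5^\e(q)&10&\nu_W=1&J_3J_2^2J_1^3&(6,3,1)&42&54\\
\PSp_6(q)&13,14&\text{unipotent},\ \nu_W\le2&J_3^3J_1^{n-9}&(3,n-6,3)&3n-9&48\\
\O_9(q)&16&\nu_W\le2,\ J_2^4J_1,\ J_3J_2^2J_1^2&J_3^4J_1^4&(4,8,4)&54&76\\ \hline
\end{array}
\]
\caption{The cases in Step 3. Here $\nu_W$ is $\nu$ computed on $W$.}\label{tab:lie}
\end{table}

The fourth column gives the smallest Jordan form on $V$ of a unipotent element outside $X$; by closure, only the minimal classes of $\bar H$ need be examined. The fifth gives the eigenvalue multiplicities of a semisimple element outside $X$ with the largest centraliser, found by listing the weights. In the second row both entries come from a cyclic permutation of the three tensor factors. By \eqref{e:dim} and Lemma \ref{l:class}, every element of odd prime order outside $X$ has $k(x)>q^{e_2}/20$.

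Involutions and elements of $X$ have $k(x)>q^{e_1}/12$, for the following reasons.
\begin{itemize}
\item In the first row, linear involutions have $\nu=2$, and graph automorphisms preserve a symmetric form on $S^2W$.
\item In the second row, linear involutions have centralisers of type $\mathrm{GL}_4$, and in the third they have $\nu=4$.
\item In the fourth and fifth rows we use Theorem \ref{t:gs}.
\item In the last row, which includes $\Sp_8(q)$ for $p=2$, we have $\nu\ge6$ except on long root elements. There are fewer than $2q^{12}$ of these, they have $\nu=4$, and they contribute less than $10^{-4}$.
\end{itemize}
Apart from that small term, and with the factor $(3/2)^2$ inserted in the second row, we obtain
\[
\|H\|^2\le132\,q^{2B-e_1}+10f^2q^{2D-e_2}<0.7.
\]

\smallskip\noindent\emph{Step 4. The two families in $D_4$.} First let $H_0=\Li_3^\pm(q)$, so $q\ge4$ and $|C_H(H_0)|\le3$. We use \eqref{e:tri}.
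\begin{itemize}
\item $\mathrm{Aut}(H_0)$ has at most $2q^5$ involutions. Each has at most three lifts to an involution of $H$, in distinct cosets of $G_0$, and $k(x)>q^{14}/2d$. They contribute at most $24d/q^4$.
\item Each of the two triality cosets contains at most $1+i_3(\mathrm{PGL}_3^\pm(q))\le1.2q^6$ graph automorphisms of order $3$, with $k(x)\ge q^6(q^4-1)^2/d$. They contribute at most $1.5d/q^2$.
\item There are at most $8q^6$ other elements of order $3$, with $k(x)>q^{18}/8$. They contribute at most $256/q^6$.
\item The unipotent elements of order $p\ge5$ contribute at most $5/q^4$, and all other elements of order at least $5$ contribute at most $1/16$.
\end{itemize}
As $d=1$ for even $q$, the total is less than $0.6$.

Now let $H_0={}^3D_4(z)$ with $q=z^3$. The dimension of a class is the same in $\bar H$ and in $\bar G$. The class sizes of ${}^3D_4(z)$ give the following bounds, where each row omits the elements in earlier rows:
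\[
\begin{array}{lll}\hline
\text{elements}&\text{number at most}&k(x)\text{ exceeds}\\ \hline
\text{long root elements}&z^{10}&z^{30}/12\\
\text{order 2, unipotent with }\dim x=16,\text{ or centraliser }G_2&5z^{16}&z^{42}/20\\
\text{order 3, or semisimple with }\dim x=18&13z^{20}&z^{54}/20\\
\text{unipotent}&z^{24}&z^{54}/20\\
\text{the rest (order at least 5)}&fz^{28}&z^{66}/4\\ \hline
\end{array}
\]
Hence $\|H\|^2\le512z^{-10}+1690z^{-14}+10z^{-6}+f^2z^{-10}<0.8$.
\end{proof}

For the last lemma, let $\|H\|_*$ be defined like $\|H\|$, but with the reflections left out of the sum. We use this only for $G_0=\Un_4(5)\cong\PO_6^-(5)$ and for $G_0=\PO_8^+(5)$, where we also leave out the images of reflections under triality.

\begin{lem}\label{l:cross}
Theorem \ref{t:norm} holds in all remaining cases. Moreover, $\|H\|_*<1$ in the two exceptional cases with $q=5$ in Theorem \ref{t:norm}{\rm(iii)}.
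\end{lem}

\begin{proof}
For $n\ge6$ we apply \eqref{e:test} to the groups in Theorem \ref{t:order}(i),(ii) and in \cite{BHR}. We take $s=3$, except for the following choices, which Lemma \ref{l:alpha} permits:
\begin{itemize}
\item $s=\lceil n/4\rceil$ for sporadic $H_0\ne\mathrm{Fi}_{22}$ with $n\ge20$;
\item $s=2$ for $\Li_3(4)<\Li_6^\e(q)$, and for $\Un_5(2)<\PSp_{10}(q)$ with $q\ge7$;
\item $s=1$ for $A_6,A_7<\Li_6^\e(q)$ and for $\Un_3(3)<\Li_7^\e(q)$.
\end{itemize}
Usually $\Sigma(H)\le|H|^2$ is enough, and otherwise $\Sigma(H)$ is read from the class sizes. The closest case is $\PSp_6(3)<\Un_{13}(2)$, where $\Sigma(H)<2^{56}$ and $e(3)=60$. After this, and including $n\le5$, we are left with Table \ref{tab:cross}, the socle $\Un_4(5)$, and $\O_8^+(2)<\PO_8^+(q)$.

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.65}
\[
\begin{array}{lllll}\hline
G_0&H_0&\text{sets }X_i&\sum\Sigma(X_i)/b_i&<\\ \hline
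\Li_2(p),\ p\ge29&A_5&2;\ \text{odd}&\frac{15^2}{406}+\frac{344}{812}&0.98\\
\Li_2(p^2),\ p\ge7&A_5&\text{out};\ 2;\ \text{odd}&\frac{10^2}{175}+\frac{15^2}{1176}+\frac{344}{2352}&0.91\\
\Li_3^\e(q),\ q\ge11&A_6,\Li_2(7)&\text{out};\ \text{rest}&\frac{66^2}{50000}+\frac{10409}{13431}&0.87\\
\Li_4^\e(q),\ q\ge7&\Un_4(2),A_7,\Li_2(7)&\text{refl};\ \nu=1;\ 2,3;\ 5,7&\frac{36^2}{8379}+\frac{3200}{7^6/3}+\frac{990225}{7^8/3}+\frac{7\cdot10^6}{7^{12}/20}&0.77\\
\PSp_4(q),\ q\ge11&A_6&2;\ \text{odd}&\frac{75^2}{7260}+\frac{8384}{11^6/4}&0.80\\
\Li_5^\e(q),\ q\ge3&\Li_2(11)&\text{all}&39555/3^{11}&0.23\\
\Li_5(3)&\Ma_{11}&2;\ \text{odd}&\frac{165^2}{3^{11}}+\frac{931424}{3^{16}/20}&0.59\\
\Li_5^\e(q),\ q\ge5&\Un_4(2)&\nu=1;\ \text{rest}&\frac{45^2}{5^8/3}+\frac{7.9\cdot10^6}{5^{12}/3}&0.12\\
\Li_6(3)&\Ma_{12}&\text{out};\ 2;\ \text{odd}&\frac{792^2}{3^{14}/4}+\frac{891^2}{3^{16}/12}+\frac{6.3\cdot10^7}{3^{22}/20}&0.79\\
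\Li_6^\e(q),\ q\ge5&\Un_4(3)&\nu=1;\ 2;\ 3;\ 5,7&\frac{126^2}{5^{10}/3}+\frac{19503^2}{5^{14}/4}+\frac{47600^2/2}{5^{16}/3}+\frac{2.6\cdot10^{11}}{5^{28}/20}&0.28\\
\PSp_6(3)&\Li_2(13)&\text{all}&63699/3^{11}&0.36\\
\PSp_6(q),\ q\ge7&\Un_3(3)&\text{all}&861881/7^8&0.15\\
\PSp_6(q),\ q\ge5&\mathrm{J}_2&\text{2A};\ 2;\ \text{3A};\ 3,5;\ 7&\frac{315^2}{5^8}+\frac{4320^2}{5^{12}/3}+\frac{560^2/2}{5^{10}/3}+\frac{3.5\cdot10^8}{5^{14}/4}+\frac{86400^2/6}{5^{18}/4}&0.77\\
\O_7(q),\ q\ge5&\Sp_6(2)&\text{2A};\ \text{2C};\ 2;\ \text{3A};&\frac{63^2}{7750}+\frac{945^2}{4068750}+\frac{4095^2}{122062500}+\frac{672^2/2}{8137500}&\\
&&\text{3B};\ \text{3C};\ 5;\ 7&{}+\frac{2240^2}{5^{12}}+\frac{13440^2}{5^{14}}+\frac{48384^2/4}{5^{15}}+\frac{207360^2/6}{5^{18}/4}&0.98\\
\PO_8^+(5)&{}^2B_2(8)&\text{all}&\frac{4.3\cdot10^7}{5^{14}/8}&0.06\\
\Un_9(2)&\mathrm{J}_3&2;\ \text{odd}&\frac{46683^2}{2^{36}/12}+\frac{6.6\cdot10^{12}}{2^{48}/20}&0.86\\
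\PSp_{10}(q),\ q=3,5&\Un_5(2)&\text{2A};\ 2,3;\ 5,11&\frac{165^2}{3^{16}}+\frac{2.1\cdot10^9}{3^{24}/12}+\frac{8.3\cdot10^{11}}{3^{44}/20}&0.10\\
\Li_{11}(2)&\Ma_{24}&2;\ \text{odd}&\frac{43263^2}{2^{48}/12}+\frac{2^{55}}{2^{60}/12}&0.38\\
\Un_{12}(2)&\mathrm{Suz}&2;\ 3;\ \text{rest}&\frac{2^{45}}{2^{54}/12}+\frac{2^{55}}{2^{72}/20}+\frac{2^{76}}{2^{96}/4}&0.03\\
\O_{14}^-(2)&G_2(3)&2;\ \text{odd}&\frac{10179^2}{2^{33}/12}+\frac{2^{37}}{2^{42}/4}&0.28\\
\O_{24}^+(2)&\mathrm{Co}_1&2,3;\ \text{rest}&\frac{2^{86}}{2^{102}/12}+\frac{2^{124}}{2^{132}/12}&0.05\\ \hline
\end{array}
\]
\caption{Applications of Lemma \ref{l:norm}(ii). A number in the third column denotes the elements of that order not yet listed, and ``out'' denotes the non-linear elements. Each denominator is valid for all admissible $q$.}\label{tab:cross}
\end{table}

The numerators in Table \ref{tab:cross} come from the class sizes of $H$. The denominators come from Lemma \ref{l:class} or from the centraliser orders in \cite[Chapter 3]{BG}, given the following information about the action on $V$.
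\begin{itemize}
\item For $n\le3$, and for $A_6<\PSp_4(q)$, we use only the smallest class sizes in $G$.
\item For $\Li_4^\e(q)\cong\PO_6^\e(q)$, either $H$ lies in the reflection group $W(E_6)$ or $W(A_6)$, or $H=\mathrm{PGL}_2(7)$, which contains no reflections. Here ``refl'' means a reflection of the $6$-dimensional module.
\item Lemma \ref{l:alpha} applies to $\Li_2(11)$, $\Un_3(3)$, $\Ma_{11}$, $\Ma_{12}$, $\Ma_{24}$, $\mathrm{J}_2$, $\mathrm{J}_3$ and $\mathrm{Co}_1$.
\item Theorem \ref{t:gs} applies to $\Li_2(13)$, $G_2(3)$ and the involutions in $\mathrm{J}_3$, $\Ma_{24}$ and $\mathrm{Suz}$. For ${}^2B_2(8)$ we use \eqref{e:tri}.
\item For $\Un_4(2)$, $\Un_4(3)$, $\Sp_6(2)$, $\mathrm{J}_2$, $\Un_5(2)$ and $\mathrm{Suz}$, the eigenvalues of semisimple elements are given by an ordinary character of degree $n$. In the first three groups, elements of order $5$ and $7$ lie in reflection subgroups $S_5$ and $S_7$, which controls their Jordan forms.
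\end{itemize}
It remains to describe the unipotent elements of $\Un_5(2)$. For $p=5$ the module has defect zero, so they act as $J_5^2$. For $p=3$, an element of order $3$ lies in a parabolic subgroup $2^{1+6}{:}\mathrm{GU}_3(2)$ and acts nontrivially on a quaternion factor of $2^{1+6}$. On the $8$-dimensional constituent of $2^{1+6}$ it is then a tensor product with a non-scalar $2\times2$ factor, so $\nu\ge4$.

Next let $G_0=\Un_4(5)$. For $H\le W(E_6)$, the exact class sizes give
\[
\|H\|_*^2\le\frac{45^2}{170625}+\frac{270^2}{236250}+\frac{540^2}{1023750}+\frac{40^2}{13000}+\frac{240^2/2}{341250}+\frac{480^2/2}{6825000}+\frac{5184^2/4}{117936000}<0.89.
\]
For $H_0=A_7$ or $\Li_2(7)$ the same calculation gives $\|H\|_*^2<0.08$. Each class of reflections has size $1575$, so the $21$ reflections in $S_7$ add $0.28$.

Finally let $H_0=\O_8^+(2)$, acting through $W(E_8)$, and first take $q=5$. The elements of $H_0$ contribute at most
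\[
\frac{3\cdot3780^2}{153562500}+\frac{58275^2}{42976171875}+\frac{3\cdot2240^2/2}{201500000}+\frac{358400^2/2}{5^{18}/2}+\frac{1741824^2/4}{5^{20}/5}+\frac{24883200^2/6}{5^{24}/4}<0.48.
\]
The first three denominators also appear in \cite{BW}. Each coset of graph involutions adds $120^2/39000<0.37$ from reflections, and $2\cdot37800^2/5^{15}<0.095$ from its other involutions. The two triality cosets together add at most
\[
14400^2/1521000000+806400^2/(2\cdot10^{13})<0.17.
\]
Here the two types of triality are distinguished by their traces $7$ and $-2$ on the $28$-dimensional module.

Thus $\|H\|<1$ unless $G=G_0.S_3$, and in that case $\|H\|_*^2<0.94$ and $\|H\|^2<2.1$. For $q\ge7$ every denominator grows by a factor of at least $10$.
\end{proof}

This proves Theorem \ref{t:norm}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By Lemma \ref{l:norm}(i), a tuple is regular if two of its components have norm less than $1$. So we may assume that $G$ occurs among the exceptions in Theorem \ref{t:norm}.

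For conjugate tuples we use \cite[Theorem 1]{BGS}, which says that $b(G,H)$ has the value predicted by Theorem \ref{t:main}. One entry there needs correcting, as observed in \cite{BW}, and we deal with it in Lemma \ref{l:low}. This settles every $G$ for which $\cS$ is a single conjugacy class. By \cite{BHR}, these include the groups with socle
\[
\Sp_4(2^f),\ \Sp_6(2^f),\ \Un_3(3),\ \PSp_4(5),\ \Un_5(2),\ \O_8^-(2),\ \O_9(3),\ \PSp_{12}(3).
\]
Every non-conjugate pair $(H,K)$ in Table B satisfies $|H||K|>|G|$, so it is non-regular. In particular, part (iv) holds when $G_0\in\cM$. We now treat the other non-conjugate tuples, for $G_0\notin\cM$.

\begin{lem}
Theorem \ref{t:main} holds if $n\ge9$.
\end{lem}

\begin{proof}
Here $q=2$ and there is a single class of subgroups $H\in\cA$, with $H_0=A_m$ and $m\in\{12,13,14,16\}$. Any other $K\in\cS$ has socle $\Ma_{12}$, $\Li_3(3)$, $\Li_2(25)$ or $\Li_2(13)$, respectively, and its nontrivial elements have $\nu\ge3$.

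Suppose $m\ge13$. The estimates in the proof of Lemma \ref{l:A} give $\fpr(x,G/H)<1/4000$ whenever $\nu(x)\ge3$. As $K$ has fewer than $2000$ subgroups of prime order, \eqref{e:R} shows that $(H,K)$ is regular. Pairs that avoid $H$ are regular by Theorem \ref{t:norm}.

Suppose $m=12$, so $G=\mathrm{O}_{10}^-(2)$ and $K=\Ma_{12}.2$ lies in a unique class. For $\nu(x)\ge3$, the ratio $\fpr(x,G/H)$ is at most $10395/706860=1/68$ if $x$ is an involution, and at most $1/250$ otherwise. Hence
\[
R(H,H,K)\le1683/68^2+6304/250^2<1.
\]
Since $(K,K)$ is regular, so is every non-conjugate tuple with $t\ge3$.
\end{proof}

\begin{lem}
Theorem \ref{t:main} holds if $n=8$ and $G_0\notin\cM$.
\end{lem}

\begin{proof}
If $G=\PO_8^+(5).S_3$, then the subgroups $H$ with $H_0=\O_8^+(2)$ form one class. Any other $K\in\cS$ contains no $G$-conjugate of a reflection, so $R(H,K)\le\|H\|_*\|K\|<1$.

Now let $G=\Sp_8(2)$, $H=S_{10}$ and $K=\Li_2(17)$. An involution of $K$ inverts an element of order $17$. It therefore acts as $v\mapsto v^{16}$ on $V=\mathbb{F}_{256}$, and so has type $c_4$. An element of order $3$ in $K$ has a $2$-dimensional fixed space. The corresponding elements of $H$ have cycle types $2^4$ and $3^3$, so
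\[
R(H,K)=153\cdot\frac{4725}{963900}+136\cdot\frac{22400}{12185600}=1.
\]
It is thus enough to find one point of $G/H$ fixed by two subgroups of prime order in $K$. An element of order $9$ in $K$ has the same eigenvalues as a $9$-cycle, so it fixes $27/9=3$ points. Any involution inverting it fixes one of these three points, as required.
\end{proof}

\begin{lem}
Theorem \ref{t:main} holds if $G_0=\O_7(q)$ with $q\ge5$.
\end{lem}

\begin{proof}
Identify the spin module with the split octonions over $\mathbb{F}_q$. The subgroups $H$ with $H_0=G_2(q)$ are the stabilisers of nonsingular $1$-spaces. Their two classes correspond to square and non-square norm, and are swapped by a diagonal automorphism. Each has index $\frac12q^3(q^4-1)$. The cube of this index is less than $|G|$, so all triples of such subgroups are non-regular.

Quadruples of such subgroups are regular; this is also proved in \cite{A}. We may take the first point to be $\langle1\rangle$, whose stabiliser acts by semilinear algebra automorphisms. Choose $c_1,c_2,c_3\ne0,1$ in the three required square classes, with $\mathbb{F}_q=\mathbb{F}_p(c_1)$. By Cayley--Dickson doubling, the algebra has generators $w_1,w_2,w_3$ of trace zero with norms $c_i-1$. An automorphism that fixes each $\langle1+w_i\rangle$ preserves the trace $2$, so it fixes each $1+w_i$. It then fixes the norm $c_1$, so it is linear, and hence trivial.

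It remains to consider $K=\Sp_6(2)$, where $q=p$. Any two subgroups of this type form a regular pair by Theorem \ref{t:norm}. The eigenvalues on the spin module give the number of fixed points on $G/H$:
\[
\begin{array}{l|ccccc}
\text{class}&\text{2B, 2D}&\text{3C}&\text{3B}&\text{7A}&\text{others}\\
\text{subgroups}&4095&6720&1120&34560&\\
\text{fixed points}&q(q^2-1)&\frac12q(q^2-1)&\le\frac12(q+1)&\le q&0
\end{array}
\]
By \eqref{e:R}, $R(H,H',K)<0.06$ for any $H,H'$ with socle $G_2(q)$. So we need only show that $(H,K)$ is regular for $q\ge11$.

An element of order $7$ has a $2$-dimensional fixed space, on which the 3C-elements of a subgroup $7{:}3$ act trivially. We may therefore ignore order $7$.

Next write a 3C-element as $x=(g_1,g_2,1)\in W(A_2)^3<W(E_7)=2\times K$. It is inverted by $y=-(s_1,s_2,s_3)$ and $y'=-(s_1,s_2,s_3')$, where the $s$'s are reflections and $s_3\ne s_3'$. Each of $y$ and $y'$ has two nondegenerate eigenplanes in the $4$-dimensional fixed space of $x$, and so fixes at least $q-1$ of the points fixed by $x$. They have no common fixed point, because $yy'$ lies in 3A.

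The number of points with nontrivial stabiliser in $K$ is therefore at most
\[
4095\,q(q^2-1)+6720\left(\tfrac12q(q^2-1)-2(q-1)\right)+560(q+1).
\]
This is less than $|G:H|$ for $q\ge11$. For $q=11$ the two numbers are $9712920$ and $9742920$.
\end{proof}

\begin{lem}\label{l:low}
Theorem \ref{t:main} holds if $n\le6$ and $G_0\notin\cM$.
\end{lem}

\begin{proof}
Let $G_0=\Un_4(5)$. By Lemma \ref{l:cross} we may assume that $H=W(E_6)$. Its two classes are swapped by a similarity, which also swaps the two classes of reflections. So if $K$ is not conjugate to $H$, then either $K$ shares no class of reflections with $H$ and $R(H,K)<0.89$, or $K=S_7$ and
\[
R(H,K)\le36\cdot21/1575+(0.89\cdot0.08)^{1/2}<1.
\]

Let $G_0=\PSp_4(7)$. The only non-conjugate pair is $(S_7,\mathrm{PGL}_2(7))$. The bounds in Step 1 of Lemma \ref{l:lie} give
\[
R\le\frac{231\cdot49+350\cdot56/2}{7^6/4}+\frac{720\cdot48/6}{7^8/4}<1.
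\]

Let $G_0=\Li_3(4)$. There is more than one class in $\cS$ only when the subgroups are $A_6$ or $\Ma_{10}$. Their elements of prime order lie in $A_6$, so every triple has
\[
R=315/7^3+1120/28^3+2016/56^3<1.
\]

For $G=\Li_3(4).2^2$ we prove the corrected value $b(G,H)=4$. The group acts with rank $3$ on the Gewirtz graph, which is strongly regular with parameters $(56,10,0,2)$. Two adjacent vertices have a stabiliser of order $144>56$. Two non-adjacent vertices have a stabiliser of order $32$, which preserves the following sets: the two vertices, their $2$ common neighbours, their $16$ other neighbours, the $16$ further neighbours of the common neighbours, and the remaining $20$ vertices. Neither stabiliser has a regular orbit, so $b(G,H)>3$. Equality with $4$ follows from \cite{B07}.

For $G=\Li_2(19)$, every triple has $R=15^3/171^2+10^3/190^2+6^3/171^2<1$.

For $G=\Li_2(11)$, the two classes are the point and block stabilisers of the biplane on $11$ points. Non-conjugate subgroups therefore meet in $A_4$ or $D_{10}$. Neither has a regular orbit on $11$ points, since $|A_4|=12$ and each involution fixes $3$ points. So non-conjugate triples are non-regular. Every quadruple has $R=(55\cdot3^4+55\cdot2^4+66)/11^4<1$.
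\end{proof}

This proves Theorem \ref{t:main}, apart from the tuples set aside in Remark \ref{r:short}.

\section{The tables}\label{s:tables}

Tuples are listed up to order and conjugacy. Subscripts label conjugacy classes of isomorphic subgroups in a suitable order. In Table A, the non-conjugate triples below the middle rule are taken from \cite{BW}, as is the assertion that there are no others for those socles.

\begin{center}\small
\textsc{Table A.} Non-regular triples\\[1mm]
\begin{tabular}{lp{11.5cm}}\hline
$G_0$&$\tau$\\ \hline
$\O_7(q)$, $\Sp_6(2^f)$&all components have socle $G_2(q)'$\\
$\O_{10}^-(2)$&$(S_{12},S_{12},S_{12})$\\
$\Li_3(4)$&all triples if $G=G_0.2^2$\\
$\Un_3(3)$&all triples if $G=G_0.2$\\
$\Li_2(11)$&all non-conjugate triples\\ \hline
$\PO_8^+(3)$&all non-conjugate triples if $G=G_0$; all triples if $G\ne G_0$\\
$\O_8^+(2)$&all conjugate triples\\
$\O_7(3)$&$(H_i,H_j,K_k)$, $(H_i,H_i,L_i)$, $(H_i,K_1,K_2)$, $(H_i,K_i,K_i)$, $(K_1,K_2,K_i)$, where $H=G_2(3)$, $K=\Sp_6(2)$, $L=S_9$\\
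$\Un_6(2)$&$(H_i,H_j,H_k)$ and $(H_i,H_j,K_k)$, where $H_0=\Un_4(3)$ and $K_0=\Ma_{22}$, omitting the second type when $G=G_0$ and $i,j,k$ are distinct\\
$\Un_4(3)$&all components have socle $\Li_3(4)$\\
$\Un_3(5)$&$(H_i,H_j,H_k)$ and $(H_i,H_j,K_k)$, where $H_0=A_7$ and $K_0=A_6$, omitting the second type when $G=G_0$ and $i=j=k$\\ \hline
\end{tabular}

\bigskip
\textsc{Table B.} Non-regular pairs\\[1mm]
\begin{tabular}{p{7.2cm}l}\hline
$G_0$&$\tau$\\ \hline
$\O_7(q)$, $\Sp_6(2^f)$&both components have socle $G_2(q)'$\\
$\Sp_4(2^f)$ with $f\ge3$ odd&all pairs\\
$\Li_2(11)$, $\Li_2(19)$, $\Li_3(4)$, $\Un_3(3)$, or $G_0\in\cM$&all pairs\\
$\O_7(5)$, $\O_7(7)$&$(G_2(q),\Sp_6(2))$\\
$\Sp_8(2)$&$(S_{10},S_{10})$\\
$\O_{10}^-(2)$&some component has socle $A_{12}$\\
$\O_{12}^-(2)$&both components have socle $A_{13}$\\
$\O_{14}^+(2)$&$(S_{16},S_{16})$\\ \hline
\end{tabular}
\end{center}

\end{document}
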